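\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{definition} \newtheorem{defin}[theorem]{Definition}}
{\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}}

\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Lbb}{\mathbb{L}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\title{Chiral de Rham cohomology and $K$-equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which components of the chiral de Rham complex have
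cohomology invariant under $K$-equivalence: in every dimension at least
three, these are exactly the components of the form
$\Omega^p\otimes K^j$. The same holds for irreducible tensor bundles,
which gives a converse to Kontsevich's theorem on Hodge numbers.

We also exhibit two projective Calabi--Yau threefolds, related by one
Atiyah flop, whose chiral de Rham cohomologies have different graded
dimensions.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

This paper answers, in the negative, the question whether chiral de Rham
cohomology is a birational invariant of Calabi--Yau manifolds. It also
identifies the components whose cohomology is invariant under arbitrary
$K$-equivalences.

We work over $\Cbb$. Two smooth projective varieties $X$, $X'$ are
{\em $K$-equivalent\/} if there are birational morphisms from a smooth
projective variety $W$ to both, with $K_{W/X}=K_{W/X'}$. Birational
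Calabi--Yau manifolds are examples, and so are birational smooth minimal
models. Such varieties have the same Hodge numbers, by Kontsevich's
extension of a theorem of Batyrev (\cite{Bat}, \cite{Loo}). They also have
the same elliptic genus, by work of Borisov and Libgober \cite{BL2} and of
Wang \cite{Wan}.

Both invariants come from one object, the chiral de Rham complex
$\cC_X=\bigoplus\cC_X^{k,m}$ of Malikov, Schechtman and Vaintrob
\cite{MSV}, graded by conformal weight $k$ and charge $m$. The Hodge
numbers are the $h^q(\cC_X^{0,m})$, and the coefficients of the elliptic
genus are, up to sign, the $\chi(\cC_X^{k,m})$ \cite{BL1}. So one may ask
whether the two theorems are cases of a single one: {\em are all the
numbers $h^q(\cC_X^{k,m})$ invariant under $K$-equivalence?\/} A positive
answer would be needed for any extension of $\cC_X$ to singular varieties
that can be computed on a crepant resolution.

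For each charge, the nonzero component of lowest weight is a bundle
$\Omega^p\otimes K^j$, and its cohomology is invariant by a routine use of
motivic integration (\S\ref{positive}). Our main result,
Theorem~\ref{main}, is that invariance fails for {\em every other nonzero
component,\/} in every dimension $n\ge3$, and by an arbitrarily large
amount. The same dichotomy holds for irreducible tensor bundles. The
counterexamples are birational minimal models. In weight $1$ and charge
$0$ we also give a Calabi--Yau counterexample (Theorem~\ref{cy}).

The proof compares two crepant resolutions of an isolated singularity
$\Cbb^3/G$, that is, two triangulations of a lattice triangle. The
difference between the numbers $h^1$ is a difference between dimensions of
spaces of polar parts along the exceptional divisor (Lemma~\ref{global}).
These spaces are small if most exceptional surfaces are del Pezzo, and
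large if many of them are Hirzebruch surfaces $\Fbb_e$ with large $e$
(\S\ref{polar}). For a suitable triangle of diameter about $N$, one
triangulation gives $O(N^2)$ polar parts and another gives at least a
constant times $N^3$. The gap is wide enough that we never need to know
how $\cC_X^{k,m}$ is assembled from tensor bundles.\vskip 6pt

The closest earlier work is in string theory. Aspinwall \cite{Asp} found,
on noncompact resolutions of $\Cbb^3/G$, that the number of deformations
of the tangent bundle can depend on the resolution; see also Gaines
\cite{Gai}. The idea of looking at these resolutions is due to them, and
Theorem~\ref{cy} is a compact, chiral form of that observation. We know of
no earlier result covering all tensor bundles or all conformal weights.

The question above is a natural one in the setting of Borisov's work on
mirror symmetry \cite{Bor} and of the Hodge-elliptic genera of Kachru and
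Tripathy \cite{KT} and Wendland \cite{Wen}, although we do not know a
source that states it as a conjecture. Totaro \cite{Tot} proved that the
Chern numbers invariant under flops are those coming from the elliptic
genus, and Theorem~\ref{main} is a statement of the same kind for
individual cohomology groups. For recent positive results on
$K$-equivalence, see \cite{SS} for integral cohomology and \cite{RZ} for
motives of simple $K$-equivalences.

\section{Natural sheaves}\label{natural}

\subsection{}
For integers $\lambda=(\lambda_1\ge\dots\ge\lambda_n)$, let $S^\lambda T$
be the bundle on a smooth $n$-fold associated with the tangent bundle $T$
by the irreducible representation of $GL_n$ of highest weight $\lambda$.
Thus $S^{(1,0,\dots,0)}T=T$. A {\em tensor bundle\/} is a finite sum of
such bundles. We call $\lambda$ {\em minuscule\/} if
$\lambda_1-\lambda_n\le1$. This happens exactly when
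$S^\lambda T=\Omega^p\otimes K^j$ for some $p$ and $j$, where $K$ is the
canonical bundle.

\begin{defin}
A {\em natural sheaf\/} $\cF$ in dimension $n$ assigns to each smooth
$n$-fold a Zariski sheaf of $\Cbb$-vector spaces with a finite filtration,
compatibly with open immersions, such that the successive quotients are
the bundles $S^\lambda T$ for a fixed list of weights $\lambda$. These
bundles are the {\em constituents\/} of $\cF$.
\end{defin}

We do not require $\cF$ to be an $\cO$-module. By induction on the
filtration, $H^0_C(X,\cF)=0$ for every closed subset $C$ of positive
codimension, and $H^1_C(X,\cF)=0$ if $C$ has codimension at least $2$. In
particular, {\em $h^0(X,\cF)$ is preserved by isomorphisms in codimension
one.}

\subsection{}\label{cdr}
The components $\cC^{k,m}$ of the chiral de Rham complex are natural
sheaves (\cite{MSV}, \cite{BL1}). The associated graded bundle of
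$\cC^{k,m}$ is the coefficient of $t^ky^m$ in
\begin{equation}\label{graded}
\bigotimes_{i\ge0}\Lambda_{yt^i}\Omega^1\otimes
\bigotimes_{i\ge1}\Lambda_{y^{-1}t^i}T\otimes
\bigotimes_{i\ge1}\Sym_{t^i}(T\oplus\Omega^1).
\end{equation}
On a product of affine coordinate charts, the sections of
$\cC_{X\times A}$ form the tensor product of those of $\cC_X$ and $\cC_A$,
so the K\"unneth formula holds. Nothing else about $\cC$ is used before
\S\ref{example}.

\begin{lemma}\label{pieces}
Write $m=nj+p$ with $0\le p<n$, and set $k_0(m)=n\binom j2+pj$. Then
$\cC^{k,m}$ is zero for $k<k_0(m)$, equals $\Omega^p\otimes K^j$ for
$k=k_0(m)$, and has a nonminuscule constituent for $k>k_0(m)$.
\end{lemma}

\begin{proof}
Call the index $i$ in \eqref{graded} the level. If $j\ge0$, the least
weight is obtained only by taking $\Omega^n$ at levels $0,\dots,j-1$ and
$\Omega^p$ at level $j$. If $j<0$, it is obtained only by taking
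$\Lambda^nT$ at levels $1,\dots,|j|-1$ and $\Lambda^{n-p}T$ at level
$|j|$. This proves the first two assertions.

Let $k=k_0(m)+d$ with $d>0$. The graded bundle contains
$\Omega^p\otimes K^j\otimes\Sym^d\Omega^1$, which has a nonminuscule
summand unless $p=0$ and $d=1$. In that case it contains
$K^j\otimes T\otimes\Omega^1$. Indeed, for $j\ne0$ move one factor from
the last full level to the next; for $j=0$ take $\Omega^1$ at level $0$
and $T$ at level $1$.
\end{proof}

\subsection{}
Here is the main result.

\begin{theorem}\label{main}
Let $n\ge3$, and let $\cF$ be either $S^\lambda T$ or a nonzero component
$\cC^{k,m}$ in dimension $n$.
\begin{enumerate}
\item If $\lambda$ is minuscule, respectively $k=k_0(m)$, then
$h^q(X,\cF)=h^q(X',\cF)$ for all $q$ and all $K$-equivalent $n$-folds $X$,
$X'$.
\item Otherwise, for every integer $B$ there are $K$-equivalent smooth
projective $n$-folds $X$, $X'$ with nef canonical bundles such that
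$$h^1(X',\cF)>h^1(X,\cF)+B.$$
\end{enumerate}
For $n=3$, part {\rm(2)} holds for every natural sheaf with a nonminuscule
constituent, and with $X$, $X'$ of general type.
\end{theorem}

In dimension at most $2$, $K$-equivalent varieties are isomorphic. Part
(1) is proved in \S\ref{positive}, and part (2) in \S\ref{proof}.

\section{The invariant components}\label{positive}

\subsection{}
Let $L$ be a line bundle on a smooth projective variety $X$. For $V$
smooth and $f:V\to X$ proper, put
$$e_L(V)=\sum_{p,q}h^q(V,\Omega^p_V\otimes f^*L)\,u^pv^q.$$
Let $\widetilde V$ be the blow-up of $V$ along a smooth subvariety $C$ of
codimension $c$, with exceptional divisor $E$. The blow-up and projective
bundle formulas for forms with values in a bundle \cite{RYY} give
\begin{align*}
e_L(\widetilde V)&=e_L(V)+\bigl(uv+\dots+(uv)^{c-1}\bigr)e_L(C),\\
e_L(E)&=\bigl(1+uv+\dots+(uv)^{c-1}\bigr)e_L(C).
\end{align*}
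By Bittner's theorem \cite{Bit}, the Grothendieck group of varieties over
$X$ is generated by the classes of such $V$, subject to the relations
$[\widetilde V]-[E]=[V]-[C]$. Hence $e_L$ extends to this group, and it
turns multiplication by $\Lbb=[\mathbb A^1]$ into multiplication by $uv$.
Induction on the dimension gives $\deg e_L(V)\le2\dim V$ for every variety
$V$ over $X$. So $e_L$ extends to the dimensional completion, with values
in the completion of $\Zbb[u,v,(uv)^{-1}]$ by degree.

\subsection{}
Let $W\to X$ be a birational morphism from a smooth projective variety,
with $K_{W/X}=\sum(a_i-1)E_i$ supported on a divisor with simple normal
crossings. Set $E_I=\bigcap_{i\in I}E_i$, with $E_\emptyset=W$. The
change-of-variables formula over $X$ (\cite{Loo}, \cite{FLNU}) reads
$$[X]=\sum_I[E_I]\prod_{i\in I}\left(\frac{\Lbb-1}{\Lbb^{a_i}-1}-1\right)$$
in the completed group. Therefore
$$e_L(X)=\sum_Ie_L(E_I)\prod_{i\in I}
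\left(\frac{uv-1}{(uv)^{a_i}-1}-1\right).$$
Take $L=K_X^j$. Its pull-back to $W$ is $(K_W(-K_{W/X}))^j$, so the
right-hand side depends only on $W$ and the divisor $K_{W/X}$. This proves
Theorem~\ref{main}(1).\qed

\section{Polar parts on toric resolutions}\label{polar}

\subsection{}\label{setup}
Let $P$ be a lattice triangle whose only boundary lattice points are its
three {\em corners.\/} Place $P$ at height $1$ in $\Zbb^3$, and let $V_P$
be the affine toric variety of the cone over it. Then $V_P=\Cbb^3/G$,
where $G\subset SL_3$ is finite and acts freely outside the origin.

By a {\em triangulation\/} $\Sigma$ of $P$ we always mean one whose
vertices are all the lattice points of $P$, and whose triangles are the
domains of linearity of a convex function. It defines a projective crepant
resolution $Y=Y_\Sigma\to V_P$, and $K_Y$ is trivial. Normalizing the
function to vanish at the corners shows that $Y$ is the blow-up of an
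ideal supported at the singular point.

The exceptional divisor is $D=\bigcup D_v$, where $v$ runs over the
interior lattice points. Each $D_v$ is a smooth complete toric surface,
whose rays are generated by the vectors $w-v$ for the neighbors $w$ of $v$
in $\Sigma$. For a tensor bundle $\cE$ we study the space of polar parts
$$H^1_D(Y,\cE)=H^0\bigl(Y,\cE(*D)/\cE\bigr),$$
and write $h^i_D$ for the dimension of $H^i_D$.

\subsection{}\label{weights}
We use Klyachko's description of equivariant bundles \cite{Kly}. Invariant
vector fields trivialize $T$ on the torus, with fiber
$\Cbb^3=\Zbb^3\otimes\Cbb$. They therefore trivialize $\cE$, with some
fiber $E$. A character $\chi^\mu$ of the torus corresponds to an integral
affine function $\mu$ on the plane of $P$.

Fix $\mu$. For each lattice point $v$ of $P$, let $F_v\subset E$ consist
of the $\xi$ for which $\chi^\mu\xi$ is regular along the divisor of $v$.
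Complete $v$ to a lattice basis $v,v',v''$. A frame of $T$ at the general
point of that divisor is $z^{-1}v,v',v''$, where $z$ is its monomial
equation. Hence
$$F_v=\bigoplus_{j\ge-\mu(v)}E_j,$$
where $E=\bigoplus E_j$ is the weight decomposition for the one-parameter
group that scales $v$ and fixes $v',v''$. So there is an integer $R>0$,
depending only on the representation defining $\cE$, such that
$$F_v=E\ \text{ if }\mu(v)\ge R,\qquad F_v=0\ \text{ if }\mu(v)\le-R.$$

Let $s$ be a polar part of weight $\mu$. On the affine chart of a triangle
$\sigma$ it lifts to a section $\chi^\mu\xi_\sigma$ of $\cE(*D)$. The
class $s_v$ of $\xi_\sigma$ in $E/F_v$ does not depend on the triangle
$\sigma$ containing $v$, and it vanishes if $v$ is a corner. The classes
$s_v$ determine $s$. If $v$ and $w$ are neighbors, they lie in a common
triangle, and so
\begin{equation}\label{edge}
s_w=0\quad\Longrightarrow\quad s_v\in(F_w+F_v)/F_v.
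\end{equation}
Note also that if $\mu$ is not constant, then every interior point $v$ has
a neighbor $w$ with $\mu(w)<\mu(v)$.

\subsection{}
These observations give an upper bound.

\begin{lemma}\label{upper}
For every tensor bundle $\cE$,
$$h^1_D(Y,\cE)\le2R\cdot\dim E\cdot\sum_vh^0\bigl(D_v,K_{D_v}^{-2R}\bigr).$$
\end{lemma}

\begin{proof}
Call a pair $(v,\mu)$, with $v$ interior, {\em admissible\/} if
$|\mu(v)|<R$ and $\mu(w)>-R$ for all neighbors $w$ of $v$. We claim that
the space of polar parts of weight $\mu$ has dimension at most $\dim E$
times the number of $v$ for which $(v,\mu)$ is admissible.

Suppose that $\mu$ is constant. If $|\mu|<R$ all pairs are admissible. If
$\mu\ge R$ all $s_v$ vanish. If $\mu\le-R$, then by \eqref{edge} the
vanishing of $s_v$ spreads from the corners to all lattice points.

Suppose that $\mu$ is not constant, and list the interior points in
nondecreasing order of $\mu$. Let $v$ be the first point with $s_v\ne0$.
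Then $\mu(v)<R$. Every neighbor $w$ with $\mu(w)<\mu(v)$ has $s_w=0$. By
\eqref{edge} it has $F_w\ne0$, and hence $\mu(w)>-R$. Such a neighbor
exists, so $\mu(v)>-R$, and the remaining neighbors also have
$\mu(w)>-R$. Thus $(v,\mu)$ is admissible. So $s$ is determined by its
values at the admissible points, which proves the claim.

For fixed $v$, an admissible $\mu$ is determined by $\mu(v)$, which takes
fewer than $2R$ values, and by its linear part $\ell$. The latter
satisfies $\ell(w-v)\ge-2R$ for all neighbors $w$. The integral linear
forms with this property index a basis of $H^0(D_v,K_{D_v}^{-2R})$.
\end{proof}

\subsection{}
For a lower bound we use simple poles. The normal bundle of $D_v$ is
$K_{D_v}$, so there is a map
\begin{equation}\label{simple}
\bigoplus_vH^0\bigl(D_v,\cE|_{D_v}\otimes K_{D_v}\bigr)
\longrightarrow H^1_D(Y,\cE).
\end{equation}
It is injective, as one sees at the generic points of the $D_v$.

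\begin{lemma}\label{lower}
Let $\lambda$ be nonminuscule, and let $S$ be a set of interior points $v$
with $D_v\cong\Fbb_{e_v}$. Then
$$h^1_D(Y,S^\lambda T)\ge\sum_{v\in S}(e_v-1).$$
\end{lemma}

\begin{proof}
Let $f:D_v\to\Pbb^1$ be the ruling, and $T_f$ its relative tangent bundle.
The flag $T_f\subset T_{D_v}\subset T_Y|_{D_v}$ has successive quotients
$$T_f,\qquad f^*\cO(2),\qquad K_{D_v}=T_f^{-1}\otimes f^*\cO(-2).$$
The highest weight line gives a subbundle
$T_f^{\lambda_1}\otimes f^*\cO(2\lambda_2)\otimes K_{D_v}^{\lambda_3}$ of
$S^\lambda T|_{D_v}$. Its twist by $K_{D_v}$ is $T_f^a\otimes f^*\cO(b)$,
where
$$a=\lambda_1-\lambda_3-1\ge1,\qquad b=2(\lambda_2-\lambda_3-1)\ge-2.$$
Since $f_*T_f^a=\bigoplus_{|i|\le a}\cO(ie_v)$ contains $\cO(e_v)$, this
line bundle has at least $e_v-1$ independent sections. Now apply
\eqref{simple}.
\end{proof}

\subsection{}
The next lemma controls the obstruction to lifting polar parts through
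minuscule constituents.

\begin{lemma}\label{forms}
For every $p$, the number $h^2_D(Y,\Omega^p)$ is at most the number of
edges of $\Sigma$.
\end{lemma}

\begin{proof}
We have $Y\smallsetminus D=(\Cbb^3\smallsetminus0)/G$ and
$H^1(\Cbb^3\smallsetminus0,\cO)=0$. So $H^1(Y\smallsetminus D,\Omega^p)=0$,
and $H^2_D(Y,\Omega^p)$ injects into $H^2(Y,\Omega^p)$.

To compute the latter, use Ishida's resolution of $\Omega^p$ by residues
(\cite{Oda}, \S3.2). Its term of degree $i$ is
$$\bigoplus_{\dim\tau=i}\Lambda^{p-i}(\tau^\perp)\otimes\cO_{V(\tau)},$$
where $\tau$ runs over the cones of the fan and $V(\tau)$ is the
corresponding orbit closure. The fan of $V(\tau)$ has convex support, so
$\cO_{V(\tau)}$ has no higher cohomology. Its sections are spanned by the
$\chi^\mu$ with $\mu\ge0$ on $P$ and $\mu=0$ on $\tau$.

Let $\mu\ge0$ be nonzero. Its zero set in $P$ is empty, a corner, or a
side, so it spans a single cone $\rho$ of the fan. In weight $\mu$ the
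complex of global sections is then the same as on the affine chart of
$\rho$, and it is exact in positive degrees. In weight $0$, each edge of
$\Sigma$ contributes at most one dimension to the term of degree $2$.
\end{proof}

\subsection{}
For $\cE=\End T$ there is an exact formula. It is used only in
\S\ref{example}.

\begin{prop}\label{aut}
$h^1_D(Y,\End T)=\sum_vh^0(D_v,T_{D_v})$.
\end{prop}

\begin{proof}
The bundle $\End T|_{D_v}\otimes K_{D_v}$ contains
$\Hom(K_{D_v},T_{D_v})\otimes K_{D_v}=T_{D_v}$. So \eqref{simple} gives
the inequality $\ge$.

For the converse, recall Demazure's formula (\cite{Oda}, \S3.4):
$h^0(D_v,T_{D_v})$ equals $2$ plus the number of {\em roots\/} of $D_v$. A
root is an integral linear form that is $-1$ on one ray generator and
nonnegative on the others.

Here $E=\End\Cbb^3$. The subspace $F_v$ is $E$ if $\mu(v)\ge1$, the
stabilizer of the line $\Cbb v$ if $\mu(v)=0$, the plane $v\otimes v^\perp$
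if $\mu(v)=-1$, and $0$ otherwise.

Let $s$ have nonconstant weight $\mu$. Clearly $s_v=0$ if $\mu(v)\ge1$. An
interior point with $\mu(v)\le-1$ has a neighbor $w$ with
$\mu(w)<\mu(v)$, and then $F_w=0$. So $s_v=0$ by \eqref{edge} and
induction on $\mu(v)$.

Now let $v$ be interior with $\mu(v)=0$. Identify $E/F_v$ with
$\Cbb^3/\Cbb v$ by evaluation at $v$. A neighbor with $\mu(w)\le-2$ forces
$s_v=0$. A neighbor with $\mu(w)=-1$ forces $s_v$ to lie on the line
spanned by $w$, and two such neighbors give distinct lines. Some neighbor
has $\mu(w)<0$. Hence $s_v=0$ unless the linear part of $\mu$ is a root of
$D_v$, and in that case $s_v$ lies on a line. The nonconstant weights thus
contribute at most the total number of roots.

The weight $\mu=0$ contributes at most $2$ for each interior point. For
the constant weight $-1$, we have $F_v\cap F_w=0$ whenever $v\ne w$. So
the $\xi_\sigma$ of adjacent triangles agree. Their common value lies in
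$F_v$ for all three corners $v$, and is therefore zero. The other constant
weights contribute nothing, as in the proof of Lemma~\ref{upper}.
\end{proof}

\section{Failure of invariance}\label{proof}

\subsection{}\label{glue}
Let $Z$ be a projective threefold that is smooth outside finitely many
points. At each of these points, fix a formal isomorphism with the
singular point of some $V_P$. Choose a triangulation for each point, and
blow up the corresponding ideals from \S\ref{setup}. This gives a
projective crepant resolution $X\to Z$, with exceptional divisor $D$. Any
two such resolutions are $K$-equivalent and isomorphic in codimension one.
For a tensor bundle $\cE$, the group $H^i_D(X,\cE)$ depends only on the
formal neighborhood of $D$, so it is the sum of the corresponding groups
for the varieties $Y_\Sigma$.

\begin{lemma}\label{global}
For every natural sheaf $\cF$, the number $h^1(X,\cF)-h^1_D(X,\cF)$ does
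not depend on the triangulations.
\end{lemma}

\begin{proof}
Let $U=X\smallsetminus D$ be the smooth locus of $Z$, and let $Z_0$ be an
affine open set containing the singular points. The reflexive extension to
$Z$ of a tensor bundle $\cE$ on $U$ has depth $3$ at these points, since
its completion is the module of $G$-invariants in a free
$\Cbb[[x_1,x_2,x_3]]$-module. Hence $H^1(U\cap Z_0,\cE)=0$, and by the
filtration $H^1(U\cap Z_0,\cF)=0$.

By excision, the boundary map $H^1(U,\cF)\to H^2_D(X,\cF)$ factors through
this zero group. We obtain an exact sequence
$$0\to H^0(X,\cF)\to H^0(U,\cF)\to H^1_D(X,\cF)\to H^1(X,\cF)
\to H^1(U,\cF)\to0.$$
Its terms are finite-dimensional, by Lemma~\ref{upper} and the
projectivity of $X$. Neither $U$ nor $h^0(X,\cF)$ depends on the
triangulations.
\end{proof}

\subsection{}\label{hexagonal}
The values of $x^2-xy+y^2$ on $\Zbb^2$ define a convex piecewise linear
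function on the plane. Its cells form the {\em hexagonal\/} triangulation,
with edge directions $(1,0)$, $(0,1)$, $(1,1)$. The lower convex hull of
these values over the lattice points of a triangle $P$ gives a subdivision
of $P$. It has every lattice point as a vertex, and it contains every cell
of the hexagonal triangulation that lies in $P$. A small general
perturbation of the values refines it to a triangulation.

For an even integer $N>0$, let $P_N$ be the triangle with corners
$(-1,0)$, $(3N,-1)$, $(0,3N)$. Its sides are primitive, it contains the
square $[0,N]^2$, and its diameter is $O(N)$.

\begin{lemma}\label{two}
There are triangulations $\Sigma$, $\Sigma'$ of $P_N$ with the following
properties.
\begin{enumerate}
\item For each fixed $j\ge1$, the surfaces of $\Sigma$ satisfy
$\sum_vh^0(D_v,K_{D_v}^{-j})=O(N^2)$.
\item In $\Sigma'$, the surface of $v=(x,y)$ is $\Fbb_{2x}$ whenever
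$0<x,y<N$ and $y$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the triangulation just described. All but $O(N)$ of the
$O(N^2)$ interior points have their six hexagonal neighbors in $P_N$. For
these points $D_v$ is the del Pezzo surface of degree $6$.

Each remaining $D_v$ has a birational toric morphism to $\Pbb^2$ or to
some $\Fbb_e$, and blowing up does not increase $h^0(K^{-j})$. The fan of
$\Fbb_e$ has ray generators satisfying $r_1+r_2=er_3$. These generators
are edge vectors of $\Sigma$, so $e=O(N)$. Counting lattice points gives
$$h^0(\Fbb_e,K^{-j})\le(2j+1)(2j+ej+1)=O(N).$$
This proves (1).

To construct $\Sigma'$, assign to the lattice points of $[0,N]^2$ the
values
$$My^2+x^2\quad(y\text{ odd}),\qquad My^2+x^2+2Nx\quad(y\text{ even}),$$
with $M\gg0$. The lower hull breaks along each horizontal lattice line. In
the strip between two consecutive lines, the triangles occur from left to
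right in increasing order of the slope along their horizontal edge. Every
slope in an odd row is smaller than every slope in an even row. So for odd
$y$ and $0<x<N$, the neighbors of $(x,y)$ are $(x\pm1,y)$ and $(0,y\pm1)$.
The corresponding surface is $\Fbb_{2x}$.

It remains to extend this triangulation to $P_N$. Add the other lattice
points one at a time, so that the convex hull gains exactly one lattice
point at each step, and give each new point a sufficiently large value.
This leaves the earlier triangles unchanged.
\end{proof}

\subsection{}
{\em Proof of Theorem~\ref{main}{\rm(2)} for $n=3$.\/} Let $\cF$ be a
natural sheaf with a nonminuscule constituent.

Choose a projective compactification of $V_{P_N}$ that is smooth away from
the origin. Let $Z$ be its double cover branched along a general member of
$|2H|$, with $H$ sufficiently ample. Then $K_Z$ is ample, and $Z$ has
exactly two singular points, both of type $V_{P_N}$. Let $X$ be the
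resolution using $\Sigma$ at both points, and $X'$ the resolution using
$\Sigma'$ at both. Denote the exceptional divisors by $D$ and $D'$. Both
resolutions have nef and big canonical bundle.

In what follows the implied constants depend only on $\cF$. Applying
Lemmas~\ref{upper} and~\ref{two}(1) to each constituent gives
$$h^1_D(X,\cF)=O(N^2).$$

Let $\cF_1\subset\cF_2$ be the consecutive steps of the filtration for
which $\cE=\cF_2/\cF_1$ is the first nonminuscule constituent. On the
toric model $K$ is trivial, so the constituents of $\cF_1$ become bundles
$\Omega^p$. Since $\Sigma'$ has $O(N^2)$ edges, Lemma~\ref{forms} gives
$h^2_{D'}(X',\cF_1)=O(N^2)$. Also $H^0_{D'}(X',\cF/\cF_2)=0$. Therefore
$$h^1_{D'}(X',\cF)\ge h^1_{D'}(X',\cF_2)
\ge h^1_{D'}(X',\cE)-h^2_{D'}(X',\cF_1).$$
By Lemmas~\ref{lower} and~\ref{two}(2),
$$h^1_{D'}(X',\cE)\ge2\cdot\frac N2\sum_{x=1}^{N-1}(2x-1)=N(N-1)^2.$$
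Lemma~\ref{global} now yields
$$h^1(X',\cF)-h^1(X,\cF)\ge N(N-1)^2-O(N^2),$$
and this tends to infinity with $N$.\qed

\subsection{}
{\em Proof of Theorem~\ref{main}{\rm(2)} for $n>3$.\/} Let $A$ be an
abelian variety of dimension $n-3$. We use the products $X\times A$ and
$X'\times A$, which are $K$-equivalent and have nef canonical bundles.

The restriction to $GL_3$ of a nonminuscule irreducible representation of
$GL_n$ has the weight $(\lambda_1,\lambda_2,\lambda_n)$. So it has a
nonminuscule summand. If $\cF=S^\lambda T$, let $\cG$ be the tensor bundle
on threefolds given by this restriction. If $\cF=\cC^{k,m}$, let $\cG$ be
the natural sheaf on threefolds given by the finite sum
$$\cG=\bigoplus_{k',m'}\cC^{k',m'}\otimes
H^0\bigl(A,\cC_A^{k-k',m-m'}\bigr).$$
Every nonzero component of $\cC_A$ has a nonzero section, because the
first step of its filtration is a trivial bundle. By Lemma~\ref{pieces}
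and the multiplicativity of \eqref{graded}, $\cG$ again has a nonminuscule
constituent.

In both cases the K\"unneth formula writes $h^1(X\times A,\cF)$ as
$h^1(X,\cG)$ plus terms that involve only $h^0$ of natural sheaves on $X$.
Those terms are the same for $X'$. So the assertion follows from the case
$n=3$, applied to $\cG$.\qed

\begin{remark}
On threefolds no Euler characteristic detects this failure. By
Riemann--Roch, $\chi(X,\cF)$ is a linear combination of $c_1^3$, $c_1c_2$
and $c_3$, and the Chern numbers $c_1^ic_{n-i}$ are invariant under
$K$-equivalence (\cite{Alu}, \S6.2).
\end{remark}

\section{A Calabi--Yau example}\label{example}

\subsection{}
The first component excluded by Theorem~\ref{main} already distinguishes
birational Calabi--Yau threefolds.

\begin{theorem}\label{cy}
There is a projective threefold $\overline X$, smooth except for one node,
whose two small resolutions $X$, $X^+$ are projective, have trivial
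canonical bundle, and satisfy
$$h^1(X^+,\cC^{1,0})=h^1(X,\cC^{1,0})+4.$$
\end{theorem}

We first express this number in terms of tensor bundles.

\begin{lemma}\label{split}
If $X$ is smooth and projective with trivial canonical bundle, then
$$h^q(X,\cC^{1,0})=h^q(X,T)+h^q(X,\Omega^1)+h^q(X,\End T).$$
\end{lemma}

\begin{proof}
By GAGA applied to the filtration, we may use the analytic topology. In
coordinates $x^i$, the sheaf $\cC$ is built from modes $x^i_r$, $a_{i,r}$
(even) and $\phi^i_r$, $\psi_{i,r}$ (odd), with
$$[a_{i,r},x^j_s]=[\psi_{i,r},\phi^j_s]_+=\delta_i^j\delta_{r+s,0}.$$
Summing over repeated indices, a section of $\cC^{1,0}$ has the form
$$f^i\,a_{i,-1}+g^i_j\,\phi^j_0\psi_{i,-1}+h_i\,x^i_{-1}$$
for functions $f^i$, $g^i_j$, $h_i$. Taking $(f^i)$ defines a surjection
$\cC^{1,0}\to T$. Its kernel $\mathcal K$ is an extension
$$0\to\Omega^1\to\mathcal K\to\End T\to0,$$
with subsheaf given by $(h_i)$ and quotient given by $(g^i_j)$.

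The operators $Q_r=\sum_{s}a_{i,s}\phi^i_{r-s}$ are unchanged by
coordinate changes with constant Jacobian (\cite{MSV}, Theorem~4.2). They
are therefore globally defined if we use charts in which a fixed volume
form is $dx^1\wedge\dots\wedge dx^n$. We have
$$Q_0(f^i\psi_{i,-1})=f^ia_{i,-1}+(\partial_jf^i)\,\phi^j_0\psi_{i,-1},
\qquad Q_1(h_i\,x^i_{-1})=h_i\,\phi^i_0.$$
So $Q_0:T=\cC^{1,-1}\to\cC^{1,0}$ splits the surjection, and
$Q_1:\mathcal K\to\cC^{0,1}=\Omega^1$ splits the extension. Hence
$\cC^{1,0}\cong T\oplus\Omega^1\oplus\End T$ as sheaves of vector spaces.
\end{proof}

\subsection{}
{\em Proof of Theorem~\ref{cy}.\/} The quintic
$$x_0^4x_1+x_1^4x_2+x_2^4x_3+x_3^4x_4+x_4^4x_0=0$$
is smooth, and the cyclic group of order $41$ acts on it with weights
$(1,37,16,18,10)$. Let $Z$ be the quotient, which is familiar from mirror
symmetry (cf.~\cite{DGJ}).

The action is free outside the five coordinate points. At the first of
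these, the weights on the tangent space are $9$, $15$, $17$. Their sum is
$41$, so the volume form is invariant and $K_Z$ is trivial. Cyclic
permutation of the coordinates normalizes the group, so all five singular
points of $Z$ have type $\frac1{41}(9,15,17)$.

This singularity is $V_P$ for the triangle $P$ with corners $(4,5)$,
$(1,-3)$, $(-3,0)$. Indeed, $P$ has normalized area $41$, and the
barycentric coordinates of $(x,y)$ are
$$\tfrac1{41}\,(9+3x+4y,\ 15+5x-7y,\ 17-8x+3y).$$
These are positive at $(-1,-1)$, $(1,-1)$, $(2,0)$, $(2,2)$, $(0,2)$ and
$(-1,1)$. So $P$ contains the four points
$$a=(0,0),\qquad b=(1,0),\qquad c=(0,1),\qquad d=(1,1)$$
together with all their hexagonal neighbors.

Take the convex function of \S\ref{hexagonal}. For each edge, the sum of
its values at the two opposite vertices exceeds the sum at the two
endpoints by $1$. Lower the values at $b$ and $c$ by $\frac12$. The excess
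becomes $0$ for the edge $ad$ and remains positive for every other edge.
So the only change in the cells is that two triangles merge into the
square $abdc$.

Take the lower hull over the lattice points of $P$, and perturb the values
generically away from $a,b,c,d$. The result is a subdivision $\Sigma_0$
consisting of this square and of triangles of normalized area $1$.
Slightly raising or lowering the value at $b$ refines $\Sigma_0$ to a
triangulation $\Sigma$ containing $ad$, or to a triangulation $\Sigma^+$
containing $bc$.

Use $\Sigma$ at four singular points of $Z$. At the fifth use $\Sigma_0$,
$\Sigma$ or $\Sigma^+$, and call the resulting projective threefolds
$\overline X$, $X$ and $X^+$. Then $\overline X$ has a single node, and
$X$, $X^+$ are its small resolutions.

Only the surfaces $D_a,D_b,D_c,D_d$ differ between $X$ and $X^+$. In $X$
each is the del Pezzo surface of degree $6$, which has $h^0(T)=2$. In
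$X^+$, the surfaces $D_b$ and $D_c$ are toric blow-ups of this surface,
and still have $h^0(T)=2$. The surfaces $D_a$ and $D_d$ become the plane
blown up at two points, which has $h^0(T)=4$. By Proposition~\ref{aut} and
Lemma~\ref{global},
$$h^1(X^+,\End T)=h^1(X,\End T)+4.$$
The numbers $h^1(T)$ and $h^1(\Omega^1)$ agree for $X$ and $X^+$, by
Theorem~\ref{main}(1). Lemma~\ref{split} concludes the proof.\qed

\subsection{}
Intersection cohomology can be computed on any small resolution. Chiral de
Rham cohomology has no analogue with this property.

\begin{corol}
No graded complex of sheaves on $\overline X$ is quasi-isomorphic to the
derived push-forward of the chiral de Rham complex from both small
resolutions. Moreover, the graded dimension of the chiral de Rham
cohomology of a Calabi--Yau threefold is not determined by its derived
category of coherent sheaves.
\end{corol}

\begin{proof}
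For the first assertion, take hypercohomology and apply Theorem~\ref{cy}.
For the second, $X$ and $X^+$ differ by an Atiyah flop, so they are
derived equivalent \cite{BO}.
\end{proof}

\subsection{}
Theorem~\ref{main} classifies the components whose cohomology is invariant
under all $K$-equivalences. Its proof uses singularities of unbounded
size, so it does not give the same classification among Calabi--Yau
threefolds alone. For these, Theorem~\ref{cy} shows that invariance fails,
but we have not determined all the pairs $(k,m)$ for which it does.

\end{document}
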